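\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Null controllability at optimal cost for the heat equation with a boundary Hardy potential in convex and polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation with potential $\mu/\delta^2$, where $\delta$ is the distance to the boundary, in domains with edges and corners. In every bounded convex domain and for every $\mu\le1/4$, the equation is null controllable from any set of positive measure, at the optimal cost $\exp(C/T)$. The same holds in $C^{1,\gamma}$ domains, and in Lipschitz polyhedra up to and including their critical Hardy constant. Below the critical constant it holds whenever the boundary is locally the graph of a difference of convex functions plus a $C^1$ function. In this last class the critical value cannot be included: we construct a $C^1$ domain in which Hardy's inequality holds with constant $1/4$ and null controllability fails. The proof combines a Carleman estimate, a blow-up argument and a Liouville theorem.
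\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\RR^N$, $N\ge2$, be a bounded connected Lipschitz domain, let $\delta(x)=\dist(x,\partial\Omega)$, and let $\omega\subset\Omega$ be measurable. We consider the control system
\begin{equation}\label{heat}
\begin{cases}
u_t-\Delta u-\dfrac{\mu}{\delta^2}u=f\mathbf 1_\omega, & (x,t)\in\Omega\times(0,T),\\
u=0, & (x,t)\in\partial\Omega\times(0,T),\\
u(x,0)=u_0(x), & x\in\Omega.
\end{cases}
\end{equation}
Its energy is the quadratic form
\[
q_\Omega[u]=\int_\Omega\Big(|\nabla u|^2-\mu\frac{|u|^2}{\delta^2}\Big)dx,\qquad u\in C_c^\infty(\Omega).
\]
When $q_\Omega$ is bounded from below, \eqref{heat} is understood through the Friedrichs extension $\cA$ of $-\Delta-\mu\delta^{-2}$. The supremum $\mu_*(\Omega)$ of the values of $\mu$ for which this happens is the weak Hardy constant of $\Omega$ \cite{Da}. It satisfies $0<\mu_*(\Omega)\le1/4$.

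We say that $\Omega$ is \emph{of class $DC+C^1$} if near each boundary point, in suitable orthonormal coordinates $x=(\bar x,x_N)$,
\begin{equation}\label{chart}
\Omega=\{x_N>g(\bar x)\},\qquad g=g_1-g_2+g_3,\qquad g_1,g_2\text{ convex},\quad g_3\in C^1.
\end{equation}
This class contains all convex domains and all $C^1$ domains. It also contains all \emph{Lipschitz polyhedra}, for which $g$ is continuous and piecewise affine with finitely many pieces. No condition is placed on the angles. Our main result is the following.

\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[(a)] $\mu\le1/4$ and $\Omega$ is convex or, more generally, \eqref{chart} holds with $g_2=0$ and $g_3\in C^{1,\gamma}$ for some $\gamma>0$;
\item[(b)] $\mu\le\mu_*(\Omega)$ and $\Omega$ is a Lipschitz polyhedron;
\item[(c)] $\mu<\mu_*(\Omega)$ and $\Omega$ is of class $DC+C^1$.
\end{itemize}
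Let $\omega\subset\Omega$ have positive measure. There is $C>0$ such that, for every $T>0$ and $u_0\in L^2(\Omega)$, some control $f$ with
\[
\|f\|_{L^2(\omega\times(0,T))}\le Ce^{C/T}\|u_0\|_{L^2(\Omega)}
\]
drives the solution of \eqref{heat} to $u(\cdot,T)=0$. If $\omega$ is not dense in $\Omega$, the best constant in this inequality is at least $ce^{c/T}$ for small $T$, with $c>0$.
\end{theorem}

In cases (a) and (b), the range of $\mu$ is exactly the one in which the energy is bounded from below. It is natural to ask whether this condition always suffices. It does not, and the strict inequality in (c) is necessary.

\begin{theorem}\label{counter}
Let $N\ge3$ and $\mu=1/4$. There is a bounded $C^1$ domain $\Omega\subset\RR^N$, smooth except at one point, such that $q_\Omega\ge0$ and \eqref{heat} is not null controllable from any $\omega\Subset\Omega$ in any time.
\end{theorem}

By duality, null controllability with cost $C_T$ is equivalent to the observability inequality
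\begin{equation}\label{obs}
\|e^{-T\cA}v\|_{L^2(\Omega)}^2\le C_T^2\int_0^T\|e^{-t\cA}v\|_{L^2(\omega)}^2\,dt,\qquad v\in L^2(\Omega).
\end{equation}
Under the assumptions of Theorem \ref{main}, we derive \eqref{obs} from the spectral inequality
\begin{equation}\label{spec}
\|u\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\|u\|_{L^2(\omega)},\qquad \lambda>0,\quad u\in\operatorname{Ran}\mathbf 1_{(-\infty,\lambda]}(\cA).
\end{equation}

The role of the Hardy constant in the existence theory for such equations goes back to Baras and Goldstein \cite{BG}; see also \cite{CM}. For a potential singular at one point, null controllability was proved by Vancostenoble and Zuazua \cite{VZ}, Ervedoza \cite{Er} and Cazacu \cite{Ca}. Measurable control sets were recently treated in \cite{LWZ}.

The closest work is that of Biccari and Zuazua \cite{BZ}. They obtain null controllability of \eqref{heat} for $\mu\le1/4$ when $\Omega$ is $C^2$ and $\omega$ is open. Their cost is $\exp(C/T^3)$, and they leave the bound $\exp(C/T)$ as an open problem. Theorem \ref{main}(a) contains their theorem and gives this bound. Boundary controls were studied by Enciso, Shao and Vergara \cite{ESV}, in convex $C^4$ domains with $-3/4<\mu<0$, and by Shao and Vergara \cite{SV}, who prove approximate controllability.

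For $\mu=0$, inequality \eqref{spec} is known in locally star-shaped Lipschitz domains, by Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ}. Le Balc'h and Thabouti \cite{LT} allow $L^p$ potentials, $p>(N+1)/2$, in $C^{1,1}$ domains, which excludes $\delta^{-2}$. Liu and Wu \cite{LW} treat boundary-degenerate operators in $C^2$ domains and in the square. Like ours, their Carleman estimate stops at a distance from the boundary that depends on the large parameter.

The main point of this article is the treatment of edges and corners. The weights in \cite{BZ,ESV} are built from powers of $\delta$ and need $\delta$ to be regular near the boundary. This fails already in a square. We never integrate by parts up to the boundary. We show instead that a failure of \eqref{spec} produces a non-zero solution on a blow-up of the domain, with a prescribed exponential decay. We exclude such solutions by induction on the symmetries of the blow-up. The induction is modelled on Federer's dimension reduction \cite{Fe}, and its last step on the method of Froese and Herbst \cite{FH} for excluding positive eigenvalues.

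Section \ref{s2} contains the Hardy inequalities and the functional setting. Section \ref{s3} presents the Carleman estimate and the Liouville theorem. Theorems \ref{main} and \ref{counter} are proved in Sections \ref{s4} and \ref{s5}, the Carleman estimate in Section \ref{s6}, and the Liouville theorem in Section \ref{s7}. Section \ref{s8} lists open problems. The appendix proves the propositions of Section \ref{s2}.

\section{Hardy--Poincar\'e inequalities and well-posedness}\label{s2}

For an open set $D\subsetneq\RR^n$, put $\delta=\dist(\cdot,\RR^n\setminus D)$ and $P=-\Delta-\mu\delta^{-2}$, and define $q_D$ as above. Functions on $D$ are extended by zero. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $L^2_{\rm loc}$ always means $L^2_{\rm loc}(\RR^n)$. We write $D_j\to D$ if the functions $\delta$ converge locally uniformly.

If $q_D$ is bounded from below, it is closable. Let $\cH(D)$ be the domain of its closure and $\cA_D$ the associated self-adjoint operator. Then \eqref{heat} has the unique mild solution given by the semigroup $e^{-t\cA}$. The localization formula
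\begin{equation}\label{ims}
\sum_iq_D[\chi_iu]=q_D[u]+\sum_i\int|\nabla\chi_i|^2|u|^2,\qquad \sum_i\chi_i^2=1,
\end{equation}
shows that bounded Lipschitz functions act boundedly on $\cH(D)$, and that $\cH(D)\subset H^1_{\rm loc}(D)$.

We call $u$ \emph{admissible} if $\zeta u\in\cH(D)$ for all $\zeta\in C_c^\infty(\RR^n)$. A \emph{solution in $D$} is an admissible function with $Pu=0$. If $u$ is admissible and $Pu\in L^2_{\rm loc}$, approximation by test functions gives, for real $\zeta$,
\begin{equation}\label{cacc}
q_D[\zeta u]=\operatorname{Re}\int\zeta^2\bar u\,Pu+\int|\nabla\zeta|^2|u|^2.
\end{equation}
Letting $\zeta\uparrow1$, we see that an admissible $u$ with $u,Pu\in L^2(D)$ is in the domain of $\cA_D$.

Set $\ell_r=1+\log^+(r/\delta)$. We use a scale-invariant form of the improved Hardy inequality of Brezis and Marcus \cite{BM}: for some $\kappa,r_0>0$,
\begin{equation}\label{H}
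\kappa\int_D\frac{|u|^2}{\delta^2\ell_r^2}\le q_D[u]+\frac1{r^2}\int_D|u|^2,\qquad 0<r<r_0,\quad u\in C_c^\infty(D).
\end{equation}
For related inequalities in $C^{1,\gamma}$ domains, see \cite{LP}.

\begin{proposition}\label{hardy}
In cases (a) and (c) of Theorem \ref{main}, $\Omega$ satisfies \eqref{H}. In case (a), the constants depend only on the size and the norms of the charts. In case (b), $q_\Omega$ is bounded from below. Moreover, $\mu_*(\Omega)=1/4$ whenever \eqref{chart} holds with $g_2=0$.
\end{proposition}

\begin{proposition}\label{stab}
Let $D_j\to D$ satisfy \eqref{H} with common constants. Let $u_j$ be admissible in $D_j$ and bounded in $L^2_{\rm loc}$, with $Pu_j=\lambda_ju_j$ and $\lambda_j\to\lambda$. Then a subsequence converges in $L^2_{\rm loc}$ to an admissible $u$ in $D$ with $Pu=\lambda u$.
\end{proposition}

From now on, except in Section \ref{s5}, we make the assumptions of Theorem \ref{main}. Put $n=N+1$ and $D=\Omega\times\RR$. In local charts we write $D=\{x_n>g(\bar x)\}$, with the new variable included in $\bar x$, and we put $\nu=(-\nabla g,1)$.

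A \emph{blow-up} is a limit $K$ of sets $s_j(D-p_j)$, with $p_j\in\partial D$ and $s_j\to\infty$. In such a limit $g_3$ becomes linear. Hence, in suitable coordinates,
\begin{equation}\label{model}
K=\{x_n>g(\bar x)\},\qquad g=g_1-g_2,\qquad g_i\text{ convex and Lipschitz on }\RR^{n-1},\quad g_i(0)=0.
\end{equation}
By scaling, $q_K\ge0$. By a diagonal argument, limits of sets $s_j(K-p_j)$, with $p_j\in\partial K$ and $s_j>0$, are again blow-ups.

\begin{proposition}\label{comp}
Let $D_j\to K$. Assume that $D_j=s_j(D-p_j)$ with $p_j\in\partial D$ and $s_j\to\infty$, or that $D_j=s_j(K_0-p_j)$ for a blow-up $K_0$ and $p_j\in\partial K_0$. Every sequence of solutions in $D_j$ that is bounded in $L^2_{\rm loc}$ has a subsequence converging in $L^2_{\rm loc}$ to a solution in $K$.
\end{proposition}

\section{Carleman estimate}\label{s3}

\subsection{Choice of the weight}

Let $\phi$ be smooth near $x_0$ and put $\ee=\nabla\phi(x_0)$. Following H\"ormander \cite{Ho}, we call $\phi$ \emph{pseudo-convex at $x_0$} if $\ee\ne0$ and, at $x_0$,
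\[
D^2\phi(\ee,\ee)+D^2\phi(\xi,\xi)>0\qquad\text{for all }\xi\perp\ee\text{ with }|\xi|=|\ee|.
\]
With the weight $\tau\phi$ alone, the potential can be absorbed only where $\delta\gg\tau^{-3/4}$. To reach $\delta\sim\tau^{-1}$ we add a bounded correction.

Let $g$ be $L$-Lipschitz on $\RR^{n-1}$ and put $d(x)=x_n-g(\bar x)$. Assume that
\begin{equation}\label{inward}
\ee\cdot\nu(\bar x)\ge c_0>0\qquad\text{for a.e. }\bar x\text{ with }|\bar x-\bar x_0|<2\rho_0.
\end{equation}
Let $d_s$ be the mollification of $d$ at scale $s$. For a large constant $\Lambda$, our weight is
\begin{equation}\label{weight}
\Phi=\tau\phi+\tau^{-1}F_2,\qquad F_i(x)=\int_0^{\rho_0}s^{-i}e^{-\Lambda d_s(x)/s}\,ds.
\end{equation}
The integrand is pseudo-convex at each scale separately, so $L$ need not be small.

\begin{theorem}\label{carl}
Let $\phi$ be pseudo-convex at $x_0$.
\begin{itemize}
\item[(i)] Assume \eqref{inward} and $|V|\le C_0d^{-2}$. There are $\rho,M,C>0$, depending only on $\phi,L,c_0,\rho_0,C_0$, with the following property. If $|d(x_0)|\le\rho$, $\tau\ge M$, and $u\in H^2$ has compact support in $B(x_0,\rho)\cap\{d>M/\tau\}$, then
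\[
\int(\tau^3+\tau d^{-3})e^{2\tau\phi}|u|^2\le C\int e^{2\tau\phi}|\Delta u+Vu|^2.
\]
\item[(ii)] There are $\rho,M,C>0$ such that, for $\tau\ge M$ and $u\in H^2$ with compact support in $B(x_0,\rho)$,
\[
\tau^3\int e^{2\tau\phi}|u|^2\le C\int e^{2\tau\phi}|\Delta u+Eu|^2
\]
with $E=0$. If $D^2\phi(x_0)(\ee,\ee)\le0$, this holds uniformly for all constants $E\ge0$.
\end{itemize}
\end{theorem}

Part (ii) is classical. Both parts are proved in Section \ref{s6}.

\subsection{From the Carleman estimate to a Liouville theorem}

Let $\tau_j\to\infty$ and $v_j=e^{\tau_j\phi}u_j$. We say that $v_j$ \emph{peaks at $x_0$} if there are $\rho>0$ and $\rho_j\to0$ such that, along a subsequence,
\[
0<\|v_j\|_{B(x_0,\rho)}\le e^{o(\tau_j)}\|v_j\|_{B(x_0,\rho_j)}.
\]
We shall use two elementary facts.
\begin{itemize}
\item[(P1)] Let $O$ be open and $F\subset O$ compact. If $0<\|v_j\|_O\le e^{o(\tau_j)}\|v_j\|_F$, then $v_j$ peaks at some point of $F$. Indeed, cover $F$ by $O(\tau_j^n)$ balls of radius $1/\tau_j$ and select the one carrying most mass.
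\item[(P2)] Suppose that $v_j$ peaks at $x_0$, and replace $\phi$ by $\phi-|x-x_0|^4$. Write $B_\rho=B(x_0,\rho)$. For every small $\rho$ there is $c>0$ such that $\|v_j\|_{B_\rho\setminus B_{\rho/4}}<e^{-c\tau_j}\|v_j\|_{B_{\rho/4}}$ along the subsequence.
\end{itemize}
A vector $\ee$ is \emph{inward} for a blow-up $K$ if $\operatorname{ess\,inf}\ee\cdot\nu>0$ in \eqref{model}.

\begin{proposition}\label{blow}
Let either $D_j=D$, or $D_j=K_0/R_j$ for a blow-up $K_0$ and $R_j>0$. Let $u_j$ be solutions in $D_j$. Assume that $e^{\tau_j\phi}u_j$ peaks at $x_0$ and that $\phi$ is pseudo-convex at $x_0$. Then $\dist(x_0,\partial D_j)\to0$ along the subsequence.

Assume also that the graphs defining $D_j$ near $x_0$ satisfy \eqref{inward} uniformly for large $j$. Given $\eps>0$, there are $p_j\in\partial D_j$ such that, along a subsequence, $p_j\to p\in B(x_0,\eps)$ and $\tau_j(D_j-p_j)\to K$. Moreover, there are an inward vector $\ee$ for $K$ and a solution $u\ne0$ in $K$ such that
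\begin{equation}\label{growth}
\langle x\rangle^{-m}e^{\ee\cdot x}u\in L^2(K)\qquad\text{for some }m>0.
\end{equation}
\end{proposition}

\begin{proof}
Modify $\phi$ as in (P2), fix a small $\rho<\eps$, and omit the index $j$ where possible.

If $B_\rho$ stays at a positive distance from the complement of $D_j$, the potential is bounded there. Theorem \ref{carl}(ii), a cut-off and the interior Caccioppoli inequality then contradict (P2). Since $B(x_0,\rho_j)$ meets $D_j$, the first assertion follows.

Near $x_0$ we now have $\delta\asymp d$. Apply Theorem \ref{carl}(i) to $\chi\,\eta(\tau d_{1/\tau}-M')u_j$. Here $\chi\in C_c^\infty(B_{\rho/2})$ equals $1$ on $B_{\rho/3}$, the function $\eta$ is smooth with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$, and $M'$ is a large constant. Estimate the commutators by Caccioppoli's inequality on interior balls of radius $1/\tau$. After division by $\tau^4$ we obtain, for some constant $M_1$,
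\[
\int_{B_\rho}(1+\tau d)^{-3}|v_j|^2\le C\int_{G}|v_j|^2+C\int_{B_\rho\setminus B_{\rho/4}}|v_j|^2,
\qquad G=B_{\rho/4}\cap\{0<\tau d<M_1\}.
\]
By (P2), the last term can be absorbed on the left. Hence there is a point $z$ such that
\begin{equation}\label{select}
\int_{B_\rho}\langle\tau(x-z)\rangle^{-n-1}(1+\tau d)^{-3}|v_j|^2\,dx\le C\int_{G\cap B(z,1/\tau)}|v_j|^2\,dx,
\end{equation}
because this inequality holds after integration in $z$. The left side is positive, so $z$ is within $C/\tau$ of some $p_j\in\partial D_j\cap B_{\rho/3}$.

Pass to a subsequence such that $p_j\to p$ and $\tau_j(D_j-p_j)\to K$. The vector $\ee=\nabla\phi(p)$ is inward for $K$ if $\rho$ is small. Also $\tau_j(\phi(p_j+x/\tau_j)-\phi(p_j))\to\ee\cdot x$ locally uniformly. Normalize the functions $u_j(p_j+x/\tau_j)$ so that the rescaled integral on the right of \eqref{select} equals one. They are then bounded in $L^2_{\rm loc}$. By Proposition \ref{comp}, a subsequence converges strongly to a solution $u\ne0$. Fatou's lemma gives \eqref{growth} with $2m=n+4$.
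\end{proof}

\begin{theorem}\label{liou}
Let $K$ be a blow-up and let $\ee$ be inward for $K$. Every solution in $K$ satisfying \eqref{growth} is zero.
\end{theorem}

The proof is given in Section \ref{s7}.

\section{Proof of the observability inequality and of Theorem \ref{main}}\label{s4}

We first propagate smallness from the interior to the boundary.

\begin{lemma}\label{three}
Let $p\in\partial D$. For every small $r>0$ there are a point $x_*\in D$ with $|x_*-p|=r$, a ball $B_*\Subset D$ centred at $x_*$, and constants $C>0$, $\theta\in(0,1)$, such that every solution $U$ in $D$ satisfies
\[
\|U\|_{B(x_*,2r)}\le C\|U\|_{B_*}^\theta\|U\|_{B(x_*,4r)}^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Take $p=0$. A convex function $G$ satisfies
\begin{equation}\label{convex}
G(\bar x)-G(0)\le\bar x\cdot\nabla G(\bar x)\le G(2\bar x)-G(\bar x)\qquad\text{a.e.}
\end{equation}
Also, $G(\bar x)-G(0)$ equals the directional derivative of $G$ at $0$ in the direction $\bar x$, up to $o(|\bar x|)$. It follows that $g(\bar x)-\bar x\cdot\nabla g(\bar x)=o(|\bar x|)$.

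Put $x_*=(0,\dots,0,r)$. If $r$ is small and $x_0\in\partial D\cap B(x_*,4r)$, then for a.e. $\bar x$ near $\bar x_0$,
\[
(x_*-x_0)\cdot\nu(\bar x)=r-g(\bar x)+\bar x\cdot\nabla g(\bar x)+O(|\bar x-\bar x_0|)\ge r/2.
\]
Thus $\phi=|x-x_*|^{-1}$ satisfies \eqref{inward} at these points. It is pseudo-convex at every $x\ne x_*$. Fix $B_*=B(x_*,2r')\Subset D$.

Suppose that the lemma fails. Then there are solutions $U_j$ with
\[
\|U_j\|_{B(x_*,4r)}=1,\qquad \|U_j\|_{B_*}=\eps_j,\qquad \|U_j\|_{B(x_*,2r)}>j\eps_j^{1/j}.
\]
We have $\eps_j\to0$, and $\eps_j>0$ by interior unique continuation. Define $\tau_j$ by $\eps_j=e^{-\tau_j/r'}$, and put $v_j=e^{\tau_j\phi}U_j$. Let
\[
O=\{r'<|x-x_*|<4r\},\qquad F=\{2r'\le|x-x_*|\le3r\}.
\]
Then $\|v_j\|_{O\setminus F}\le1+e^{\tau_j/(3r)}$, whereas $\|v_j\|_F\ge e^{\tau_j/(2r)-o(\tau_j)}$. By (P1), $v_j$ peaks at a point of $F$. Proposition \ref{blow} now contradicts Theorem \ref{liou}.
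\end{proof}

\begin{proof}[Proof of \eqref{spec}]
We use the elliptic extension of \cite{LR,JL}. For a real $u$ as in \eqref{spec}, put
\[
U(\cdot,y)=\sum_{i\ge0}\frac{y^{2i+1}}{(2i+1)!}\,\cA^iu .
\]
This is a solution in $D$, with $U(\cdot,0)=0$ and $\partial_yU(\cdot,0)=u$. Since $\cA$ is bounded from below, the spectral theorem gives
\begin{equation}\label{ext}
c\|u\|_\Omega\le\|U\|_{\Omega\times(-1,1)}\le\|U\|_{\Omega\times(-2,2)}\le Ce^{C\sqrt\lambda}\|u\|_\Omega.
\end{equation}
Cover $\partial\Omega\times[-1,1]$ by finitely many balls $B(x_*,2r)$ from Lemma \ref{three}, with $r<1/10$. Combine these estimates with the classical interior three-ball inequality along finitely many chains of balls. For any fixed ball $B\Subset\Omega\times(-1,1)$ we obtain
\begin{equation}\label{global}
\|U\|_{\Omega\times(-1,1)}\le C\|U\|_B^\theta\|U\|_{\Omega\times(-2,2)}^{1-\theta}.
\end{equation}

To pass from $B$ to $\omega$ we argue as in \cite{BuM,LM,Zh}. We need the following case of a theorem of Logunov and Malinnikova \cite[Theorem 5.1]{LoM}. Let $\operatorname{div}(A\nabla w)=0$ in $2B$, with $A$ symmetric, Lipschitz and uniformly elliptic. Let $E\subset B$ lie in a hyperplane and have $(n-1)$-dimensional measure at least $m_0>0$. Then
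\[
\sup_B|\nabla w|\le C\big(\sup_E|\nabla w|\big)^{\theta'}\big(\sup_{2B}|\nabla w|\big)^{1-\theta'},
\]
where $C$ and $\theta'\in(0,1)$ depend only on $A$, $B$ and $m_0$.

Centre $B$ at $(x_1,0)$, where $x_1$ is a density point of $\omega$. If $B$ is small, there is a positive Lipschitz function $\Psi(x)$ with $P\Psi=0$ on a neighbourhood of $3B$. Then $w=U/\Psi$ satisfies $\operatorname{div}(\Psi^2\nabla w)=0$. On $\{y=0\}$ we have $w=0$ and $|\nabla w|=|u|/\Psi$. By Chebyshev's inequality, $|u|\le C\|u\|_\omega$ on a set $E$ containing half of the measure of $(\omega\times\{0\})\cap B$. The quoted theorem and interior gradient estimates give
\[
\|U\|_B\le C\|u\|_\omega^{\theta'}\|U\|_{\Omega\times(-2,2)}^{1-\theta'}.
\]
Together with \eqref{ext} and \eqref{global}, this proves \eqref{spec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a non-negative self-adjoint operator, \eqref{spec} implies \eqref{obs} with $C_T\le Ce^{C/T}$ for $0<T\le1$. This is the abstract Lebeau--Robbiano theorem; see \cite{Mi} and \cite[Theorem 2.8]{NTTV}. Apply it to $\cA+A_0\ge0$, where $A_0\ge0$ is a constant. For $T>1$, control in time $1$ and then take $f=0$.

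For the lower bound, choose $v\ne0$ supported in a ball at distance $\varrho>0$ from $\omega$. The Davies--Gaffney estimate gives $\|e^{-t\cA}v\|_\omega\le e^{A_0t-\varrho^2/(4t)}\|v\|_\Omega$. Since $e^{-T\cA}v\to v$ as $T\to0$, inequality \eqref{obs} forces $C_T\ge ce^{\varrho^2/(4T)}$ for small $T$.
\end{proof}

\section{Non-existence of a control in a critical $C^1$ domain}\label{s5}

In this section $N\ge3$, $\mu=1/4$ and $t=x_N$. We first show that an arbitrarily flat perturbation of a half-space can violate Hardy's inequality.

\begin{lemma}\label{dent}
For every $\eta>0$ there is $G\in C_c^\infty(\RR^{N-1})$, with $G\ge0$ and $|\nabla G|\le\eta$, such that the form $q$ of $\{t>G(\bar x)\}$ takes a negative value.
\end{lemma}

\begin{proof}
Take a smooth bump $G_0\ge0$ supported in the unit ball, with $|\nabla G_0|\le\eta$ and $h_0=G_0(0)=\max G_0\in(0,1]$. Repeat it on the lattice $L\mathbb Z^{N-1}$, with $L$ large. Above this periodic graph $\delta\le t$, and
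\begin{equation}\label{gs}
q[\sqrt t\,w]=\int t|\nabla w|^2-\frac14\int(\delta^{-2}-t^{-2})\,t\,w^2.
\end{equation}
If $t\ge3$ and $|\bar x|^2\le h_0t/2$, then $\delta^2\le|\bar x|^2+(t-h_0)^2\le t^2-h_0t$. At these points $\delta^{-2}-t^{-2}\ge h_0t^{-3}$.

Take $w=w_0(t)\zeta(x)$. The periodic cut-off $\zeta$ vanishes within distance $2$ of the lattice and equals $1$ beyond distance $3$. The function $w_0\in C_c^\infty(0,\infty)$ takes values in $[0,1]$, equals $1$ on $[3,L]$, and satisfies $\int t|w_0'|^2dt\le L^{1-N}$. Logarithmic cut-offs provide such a function.

On one period cell, the first integral in \eqref{gs} is bounded independently of $L$. The second is at least $c\int_3^Lt^{(N-1)/2-2}\,dt$, which tends to infinity because $N\ge3$. Fix $L$ so that the energy per cell is negative. Multiplying $w$ by a cut-off $\chi(\bar x/R)$ gives a test function with energy at most $-cR^{N-1}+O(R^{N-2})$. Take $R$ large, and remove the bumps that are too far away to affect $\delta$ on its support.
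\end{proof}

In a smooth bounded domain, \eqref{H} makes the embedding $\cH\subset L^2$ compact. Hence there is a lowest eigenvalue $\lambda_1$, with a positive normalized eigenfunction.

\begin{lemma}\label{tune}
Let $\Omega$ be smooth and equal to $\{t>0\}$ near $0$, and let $\eta>0$. For every small $\eps$, one can replace $\partial\Omega$ inside $B(0,\eps)$ by a smooth graph of slope at most $\eta$ so that the new domain $\Omega^\eps\subset\Omega$ satisfies $\lambda_1(\Omega^\eps)=\lambda_1(\Omega)-\eta$. Its ground state $\varphi_\eps$ converges weakly to zero as $\eps\to0$.
\end{lemma}

\begin{proof}
By scaling, the perturbation and the test function in Lemma \ref{dent} may be taken inside the unit ball. Consider the graphs $\theta\eps G(\bar x/\eps)$, $0\le\theta\le1$. For fixed $\eps$, the eigenvalue $\lambda_1$ is upper semicontinuous in $\theta$, by the variational principle. It is lower semicontinuous by Propositions \ref{hardy} and \ref{stab}. It equals $\lambda_1(\Omega)$ at $\theta=0$ and is at most $-c\eps^{-2}$ at $\theta=1$. Some $\theta$ therefore gives the required value.

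Let $\varphi$ be the ground state of $\Omega$. Near $0$, write $\varphi=\sqrt t\,w$. By \eqref{gs} with $\delta=t$, the function $w(\bar x,|s|)$, $s\in\RR^2$, belongs to $H^1$ near $0\in\RR^{N+1}$. It solves $-\Delta w=\lambda_1(\Omega)w$ off $\{s=0\}$, a set of zero capacity. It is therefore smooth near $0$.

Let $\chi_r(x)=\chi(|x|/r)$ equal $1$ on $B(0,r)$ and vanish outside $B(0,2r)$. Put
\[
\psi_r=(1-\chi_r)\varphi,\qquad f_r=(P-\lambda_1(\Omega))\psi_r=2\nabla\chi_r\cdot\nabla\varphi+\varphi\Delta\chi_r .
\]
Since $|\partial_t\chi_r|\le Ct/r^2$, we have $|f_r|\le Cr^{-2}\sqrt t$. Thus $\|f_r\|^2\le Cr^{N-3}\le C$.

Fix $r$. On the support of $\psi_r$, the distance functions of $\Omega$ and $\Omega^\eps$ agree where $\delta<r/4$, and differ by $O(\eps)$ elsewhere. Hence $\psi_r$ is in the domain of $\cA_{\Omega^\eps}$, and the difference of the two potentials tends uniformly to zero on its support. Testing the equation for $\varphi_\eps$ against $\psi_r$ gives
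\[
\eta\langle\psi_r,\varphi_\eps\rangle=-\langle f_r,\varphi_\eps\rangle+o(1).
\]
Any weak limit $\varphi_0\ge0$ of $\varphi_\eps$ thus satisfies $\eta\langle\psi_r,\varphi_0\rangle\le C\|\varphi_0\|_{B(0,2r)}$. Letting $r\to0$ gives $\langle\varphi,\varphi_0\rangle=0$, so $\varphi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Omega_0$ be a smooth bounded convex domain with a flat boundary piece. By \eqref{cvx} below, $\lambda_1(\Omega_0)>0$. After a dilation, $\lambda_1(\Omega_0)=1$. Choose disjoint balls centred on the flat piece and shrinking to one of its interior points. Let $(f_i)$ be dense in $L^2(\RR^N)$.

Apply Lemma \ref{tune} in the $j$-th ball with $\eta=2^{-j}$. This gives decreasing domains $\Omega_j$ with $\lambda_1(\Omega_j)=2^{-j}$. Taking $\eps$ small and approximating the ground state, we also obtain $u_j\in C_c^\infty(\Omega_j)$ with
\[
\|u_j\|=1,\qquad q_{\Omega_j}[u_j]<1,\qquad |\langle u_j,f_i\rangle|<1/j\quad(i\le j).
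\]
Choose each later perturbation so small that it avoids the supports of the earlier $u_j$ and preserves their strict energy bounds.

The graphs converge in $C^1$, so $\Omega=\bigcap_j\Omega_j$ is a $C^1$ domain, smooth except at one point. Passing to the limit on test functions gives $q_\Omega\ge0$ and $q_\Omega[u_j]\le1$. By Jensen's inequality, $\|e^{-T\cA}u_j\|_\Omega\ge e^{-T}$.

On the other hand, $u_j\rightharpoonup0$. For $\omega\Subset\Omega$ and every time $s>0$, the operator $\mathbf 1_\omega e^{-s\cA}$ is compact by interior regularity. By dominated convergence, the integral in \eqref{obs} tends to zero for $v=u_j$. So \eqref{obs} fails for every $T$.
\end{proof}

\section{Proof of the Carleman estimate}\label{s6}

We may assume that $u$ is real. Put $\hat\ee=\ee/|\ee|$. In case (i), let $\Phi$ be as in \eqref{weight} and put $w=\tau+\tau^{-1}F_4$. In case (ii), put $\Phi=\tau\phi$ and $w=\tau$. Once $\Lambda$ is fixed, constants will not depend on the small $\rho$ or the large $M$.

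\subsubsection*{Step 1. Bounds for the weight}

We have $|d_s-d|\le Cs$ and $|\nabla^id_s|\le C_is^{1-i}$ for $i\ge1$. By \eqref{inward}, $\ee\cdot\nabla d_s\ge c_0$ in $B(x_0,\rho_0)$ for $s\le\rho_0$. Differentiating,
\[
D^2F_2(\xi,\xi)=\int_0^{\rho_0}s^{-4}e^{-\Lambda d_s/s}\big(\Lambda^2(\xi\cdot\nabla d_s)^2-\Lambda sD^2d_s(\xi,\xi)\big)\,ds.
\]
Hence, for every unit vector $\xi$,
\[
D^2F_2(\hat\ee,\hat\ee)+D^2F_2(\xi,\xi)\ge(\Lambda^2c_0^2|\ee|^{-2}-C\Lambda)F_4\ge F_4,
\]
if $\Lambda$ is large enough. Fix such a $\Lambda$. The substitution $s=d\sigma$ gives, for $0<d<\rho_0$,
\[
|\nabla^iF_2|\le C_id^{-1-i}\quad(i\ge0),\qquad F_4\asymp d^{-3},\qquad|\nabla F_4|\le Cd^{-4}.
\]
On the support of $u$, in both cases, we therefore have $\Phi-\tau\phi=O(1)$ and
\begin{gather*}
|\nabla\Phi/\tau-\ee|\le C(\rho+M^{-2}),\qquad|D^2\Phi|\le Cw,\qquad w\le C\tau^2/M,\\
|\nabla^3\Phi|+|\nabla w|\le Cw\tau/M,\qquad|\nabla^4\Phi|\le Cw\tau^2/M^2.
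\end{gather*}
Moreover, for a fixed $c_1>0$,
\[
D^2\Phi(\hat\ee,\hat\ee)+D^2\Phi(\xi,\xi)\ge4c_1w\qquad\text{for all unit }\xi\perp\ee.
\]
Set $\alpha=D^2\Phi(\hat\ee,\hat\ee)-2c_1w$. For $\rho$ small and $M$ large, and for every $\xi\in\RR^n$,
\begin{equation}\label{pos}
\begin{aligned}
D^2\Phi(\xi,\xi)+\alpha|\xi|^2&\ge c_1w|\xi|^2-Cw(\hat\ee\cdot\xi)^2,\\
D^2\Phi(\nabla\Phi,\nabla\Phi)-\alpha|\nabla\Phi|^2&\ge c_1|\ee|^2w\tau^2.
\end{aligned}
\end{equation}
In case (ii), if $D^2\phi(x_0)(\ee,\ee)\le0$, we also have $\alpha\le0$. Taking $E=0$ in the other cases, we always have $E\alpha\le0$.

\subsubsection*{Step 2. Computation of the scalar product}

Put $v=e^\Phi u$. Then $e^\Phi(\Delta+E)u=\mathrm Sv+\mathrm Av$, where
\[
\mathrm Sv=\Delta v+(|\nabla\Phi|^2+E)v,\qquad \mathrm Av=-2\nabla\Phi\cdot\nabla v-(\Delta\Phi)v.
\]
Integration by parts gives
\begin{align*}
2\langle\mathrm Sv,\mathrm Av\rangle&=\int4D^2\Phi(\nabla v,\nabla v)+\big(4D^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)v^2,\\
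-\langle\mathrm Sv,\alpha v\rangle&=\int\alpha|\nabla v|^2-\alpha(|\nabla\Phi|^2+E)v^2+v\,\nabla\alpha\cdot\nabla v.
\end{align*}
Add four times the second identity to the first. By \eqref{pos} and Step 1, for $M$ large,
\[
c\int w(|\nabla v|^2+\tau^2v^2)\le2\langle\mathrm Sv,\mathrm Av\rangle+\|\mathrm Sv\|^2+C\int w^2v^2+C\int w(\hat\ee\cdot\nabla v)^2.
\]

\subsubsection*{Step 3. Conclusion}

The definition of $\mathrm A$ gives
\[
|\hat\ee\cdot\nabla v|\le C\tau^{-1}(|\mathrm Av|+w|v|)+C(\rho+M^{-2})|\nabla v|.
\]
Since $w\le C\tau^2/M$, taking $\rho$ small and $M$ large yields
\[
c\int w(|\nabla v|^2+\tau^2v^2)\le\|\mathrm Sv+\mathrm Av\|^2.
\]
This proves (ii). In case (i), $w\tau^2\asymp\tau^3+\tau d^{-3}$ and $V^2\le CM^{-1}\tau d^{-3}$ on the support. The potential is absorbed for large $M$. \qed

\section{Proof of the Liouville theorem}\label{s7}

Let $K$ be as in \eqref{model}. Let $Y_0\subset\RR^{n-1}$ be a subspace such that $g_1$ and $g_2$ have constant derivative in every direction of $Y_0$. We argue by induction on $k=n-\dim Y_0\in\{1,\dots,n\}$. For $k=1$ the induction hypothesis will not be used.

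\subsubsection*{Step 1. Reduction to the transversal variables}

The set $K$ is invariant under the subspace $Y=\{(\bar x,g(\bar x)):\bar x\in Y_0\}$. Write
\[
x=(z,y)\in Y^\perp\times Y,\qquad K=K'\times Y,\qquad\ee=(a,b).
\]
Since $\nu\perp Y$, the vector $a$ is inward. Put
\[
\tilde u=e^{b\cdot y}u,\qquad W(z)^2=\int_Y\langle y\rangle^{-2m}|\tilde u(z,y)|^2\,dy.
\]
By \eqref{growth}, $\langle z\rangle^{-m}e^{a\cdot z}W\in L^2(Y^\perp)$.

As $R\to\infty$, the functions $g_{i,R}=g_i(R\,\cdot)/R$ converge locally uniformly to homogeneous functions $g_{i,\infty}$. Thus $K/R$ converges to a cone $K_\infty=K'_\infty\times Y$. By \eqref{convex},
\begin{equation}\label{cone}
\bar x\cdot\nabla g_{i,R}(\bar x)\to g_{i,\infty}(\bar x)\qquad\text{in }L^\infty_{\rm loc}.
\end{equation}
The function $x_n-g(\bar x)$ increases at a positive rate in the direction $a$. Hence $a\in K'_\infty$ and $-a\notin\overline{K'_\infty}$.

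\begin{lemma}\label{trans}
Let $R_j\to\infty$, $\sigma_j\to\sigma\in(0,\infty]$ and $\tau_j=\sigma_jR_j$. Let $\psi$ be smooth near $z_0\ne0$, with $\nabla\psi(z_0)=a'+\beta z_0$ for an inward vector $a'$ and some $\beta\in\RR$. If $\phi(z,y)=\psi(z)+b\cdot y/\sigma$ is pseudo-convex at $(z_0,0)$, then $e^{\tau_j\psi}W(R_j\,\cdot)$ does not peak at $z_0$.
\end{lemma}

\begin{proof}
Suppose that it does, with radii $\rho$ and $\rho_j$. Put
\[
I_j(\rho,r,y_0)=\int_{|z-z_0|<\rho}\int_{|y-y_0|<r}e^{2\tau_j\psi(z)}|\tilde u(R_jz,y)|^2\,dy\,dz.
\]
Integrate $I_j(\rho,R_j,y_0)$ and $I_j(\rho_j,1,y_0)$ against $\langle y_0\rangle^{-2m}dy_0$. Up to powers of $R_j$, the results are the squares of the two norms in the definition of a peak. Since $\log R_j=o(\tau_j)$, there is $y_j$ with
\[
0<I_j(\rho,R_j,y_j)\le e^{o(\tau_j)}I_j(\rho_j,1,y_j).
\]
The functions $u_j(z,y)=u(R_jz,y_j+R_jy)$ are solutions in $K/R_j$, and this inequality says that $e^{\tau_j\phi}u_j$ peaks at $x_0=(z_0,0)$. By Proposition \ref{blow}, $x_0\in\partial K_\infty\setminus Y$. If $k=1$, this set is empty and we are done.

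Otherwise, let $\nu_j$ be the vector $\nu$ for $K/R_j$. By \eqref{cone},
\[
x_0\cdot\nu_j(\bar x)=O(|\bar x-\bar x_0|)+o(1).
\]
Since $a'$ is inward and $b\cdot\nu_j=0$, condition \eqref{inward} holds uniformly for large $j$. Proposition \ref{blow} gives points $p_j\to p\in\partial K_\infty\setminus Y$ and a non-zero solution satisfying \eqref{growth} on the limit of $\tau_j(K/R_j-p_j)$. This limit is defined by the convex functions
\[
\lim_j\tau_j\big(g_{i,R_j}(\bar p_j+\bar x/\tau_j)-g_{i,R_j}(\bar p_j)\big),\qquad i=1,2.
\]
They have constant derivatives along $Y_0$. By \eqref{cone}, they also have the constant derivative $g_{i,\infty}(\bar p)$ along $\bar p$. Since $\bar p\notin Y_0$, this contradicts the induction hypothesis.
\end{proof}

In particular, take $\psi=ta\cdot z+\beta|z|$ with $t,\beta>0$. Then $\phi$ is convex, and
\[
D^2\phi(\nabla\phi,\nabla\phi)=\beta t^2|z|^{-3}\big(|a|^2|z|^2-(a\cdot z)^2\big).
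\]
This is positive off the line $\RR a$. Near each point of the ray $-\RR_+a$, the function $W(R_j\,\cdot)$ vanishes for large $j$. We conclude that
\begin{equation}\label{ray}
\text{if }e^{\tau_j(ta\cdot z+\beta|z|)}W(R_jz)\text{ peaks at }z_0\ne0,\text{ then }z_0\in\RR_+a.
\end{equation}

\subsubsection*{Step 2. Exponential decay in every transversal direction}

Define
\[
h(z)=\lim_{\rho\to0}\,\limsup_{R\to\infty}\frac1R\log\|W(R\,\cdot)\|_{B(z,\rho)}.
\]
This function is upper semicontinuous and positively homogeneous of degree one. It satisfies $h(z)\le-a\cdot z$, and $h=-\infty$ outside $\overline{K'_\infty}$. If $\psi$ is continuous and $h+\psi$ has a finite local maximum at $z_0$, then $e^{R_j\psi}W(R_j\,\cdot)$ peaks at $z_0$ for some $R_j\to\infty$. So Step 1 applies with $\sigma_j=1$.

We claim that $h\le-|a|$ on the unit sphere. We may assume that $h$ is not identically $-\infty$ there. Then
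\[
\cM(t)=\max_{|z|=1}\big(h(z)+ta\cdot z\big)
\]
is finite and continuous in $t$, and $\cM(1)\le0$. Put $\hat a=a/|a|$. We first prove:
\begin{equation}\label{only}
\text{if }t>0\text{ and }\cM(t)\le0,\text{ then }\hat a\text{ is the only maximizer.}
\end{equation}
If $\cM(t)<0$, this is \eqref{ray} with $\beta=-\cM(t)$.

If $\cM(t)=0$, we use a Hopf barrier, as in Bony's propagation of maxima \cite{Bo}. Consider the closed cone
\[
\mathcal C=\{z:h(z)+ta\cdot z=0\}\cup\{0\}.
\]
It does not contain $-a$. Suppose that it contains a point $z_0\notin\RR a$. Let $\Pi$ be the orthogonal projection onto $a^\perp$, and put
\[
\varrho(z)=a\cdot z+\Lambda_0|\Pi(z-z_0)|^2,
\]
with $\Lambda_0>0$ so large that $\varrho(z_0)<\varrho(0)$. On $\mathcal C$ we have $a\cdot z\ge-C|\Pi z|$. Hence $\varrho$ is coercive on $\mathcal C$, and attains its minimum there at some $z_1\ne0$. The function
\[
G(z)=\exp\big(-\Lambda(\varrho(z)+|z-z_1|^2)\big)
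\]
has a strict maximum on $\mathcal C$ at $z_1$. Put $\ee_t=(ta,b)$, so that $\ee_t\cdot\nabla\varrho=t|a|^2\ne0$. For large $\Lambda$ it follows that, at $z_1$,
\[
D^2G(\ee_t,\ee_t)+D^2G(\xi,\xi)>0\qquad\text{whenever }|\xi|=|\ee_t|.
\]
Let $\psi_\eps=ta\cdot z+\eps G$, and let $z_\eps$ maximize $h+\psi_\eps$ on $\overline B(z_1,|z_1|/2)$. Then
\[
0\ge h(z_\eps)+ta\cdot z_\eps\ge\eps\big(G(z_1)-G(z_\eps)\big).
\]
Every limit point of $z_\eps$ as $\eps\to0$ therefore lies in $\mathcal C$ and has $G\ge G(z_1)$. So $z_\eps\to z_1$. For small $\eps$, the vector $\nabla\psi_\eps(z_\eps)$ is inward and $\psi_\eps+b\cdot y$ is pseudo-convex at $(z_\eps,0)$. This contradicts Lemma \ref{trans} and proves \eqref{only}.

For $0<t<1$, it follows from \eqref{only} that
\begin{equation}\label{gap}
\cM(t)\le0\quad\Longrightarrow\quad\cM(t)=h(\hat a)+t|a|\le-(1-t)|a|.
\end{equation}
Moreover, $\cM(t)<0$ for $t<1$ close to $1$. If $\cM(1)<0$, this follows by continuity. If $\cM(1)=0$, the maximizers $z_t$ tend to $\hat a$ by \eqref{only}, and $\cM(t)\le-(1-t)\,a\cdot z_t<0$.

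By \eqref{gap}, $\cM$ has no zero in $(0,1)$. It is therefore negative on this interval, and $\cM(0)\le-|a|$. This proves the claim. In particular, $e^{|a||z|/2}W\in L^2(Y^\perp)$.

\subsubsection*{Step 3. The frequencies along $Y$}

By Step 2, $\tilde u$ is a tempered distribution on $Y$ with values in $L^2(K')$. Testing $q_K\ge0$ on products with slowly varying functions of $y$ gives $q_{K'}\ge0$. Hence $\cA'=\cA_{K'}$ is self-adjoint and non-negative.

Let $\vartheta\in C_c^\infty(Y)$. The function $\int\tilde u(\cdot,y)\vartheta(y)\,dy$ is admissible in $K'$, because $q_K[v]\ge\int_Yq_{K'}[v(\cdot,y)]\,dy$ for test functions $v$. By the equation, this function and its image under $P$ belong to $L^2(K')$. It is thus in the domain of $\cA'$, and
\[
\cA'\tilde u=(\nabla_y-b)^2\tilde u.
\]
Take the Fourier transform in $y$, with dual variable $\eta$, and write $(\eta+ib)^2=|\eta|^2-|b|^2+2i\eta\cdot b$. The operator $\cA'+(\eta+ib)^2$ has a bounded inverse, smooth in $\eta$, wherever $(\eta+ib)^2\notin(-\infty,0]$. Consequently the Fourier transform of $\tilde u$ is supported in
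\[
\Sigma=\{\eta\in Y:\ \eta\cdot b=0,\ |\eta|\le|b|\}.
\]

\subsubsection*{Step 4. Conclusion}

Suppose that $u\ne0$. By interior unique continuation, $W$ has unbounded support. Put $\psi(z)=a\cdot z+2|a||z|$, which is comparable to $|z|$, and
\[
\Theta(l)=\log\|W\|_{\{l\le\psi<l+1\}},\qquad l\in\mathbb N.
\]
Then $\Theta(l)$ is finite for infinitely many $l$. By Step 2, $\limsup\Theta(l)/l=-\sigma$ for some $\sigma\in(0,\infty]$.

If $\sigma<\infty$, take $\sigma_j=\sigma$ and let $R_j\to\infty$ realize this upper limit. If $\sigma=\infty$, take $\sigma_j=j$ and let $R_j$ maximize $\Theta(l)+jl$; again $R_j\to\infty$. In both cases, with $\tau_j=\sigma_jR_j$,
\[
\Theta(l)+\sigma_jl\le\Theta(R_j)+\sigma_jR_j+o(\tau_j),\qquad R_j/3\le l\le3R_j.
\]
Apply (P1) with $O=\{1/2<\psi<3\}$ and $F=\{1\le\psi\le2\}$. It shows that $e^{\tau_j\psi}W(R_j\,\cdot)$ peaks at some $z_0\ne0$. By \eqref{ray}, $z_0\in\RR_+a$. In particular, $z_0$ is an interior point of $K'_\infty$.

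At $z_0$ we have $\nabla\psi=3a$, $D^2\psi(a,a)=0$, and $D^2\psi>0$ on $a^\perp$. So Theorem \ref{carl}(ii) applies in $Y^\perp$ for all $E\ge0$.

Let $\Xi$ be the convolution of $\langle y\rangle^{-m}$ with a non-zero, non-negative Schwartz function whose Fourier transform has compact support. Then $\Xi\asymp\langle y\rangle^{-m}$, its derivatives are $O(\Xi)$, and $\widehat\Xi$ has compact support. Put
\[
V_j(z,y)=\Xi(y)\,\tilde u(R_jz,R_jy).
\]
The norms $\|V_j(z,\cdot)\|_Y$ and $W(R_jz)$ are comparable up to powers of $R_j$. Thus $e^{\tau_j\psi}\|V_j(z,\cdot)\|_Y$ peaks at $z_0$.

By Step 3, $\widehat V_j(z,\cdot)$ is supported within a bounded distance of $R_j\Sigma$. Hence $\|\nabla_yV_j\|_Y\le CR_j\|V_j\|_Y$. On this support,
\[
-(\eta+iR_jb)^2=E_j(\eta)+O(R_j),\qquad E_j(\eta)=(R_j^2|b|^2-|\eta|^2)^+ .
\]
Near $z_0$ the rescaled potential is bounded, so the equation gives
\[
\big|(\Delta_z+(\nabla_y-R_jb)^2)V_j\big|\le C(R_j|V_j|+|\nabla_yV_j|).
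\]
By Plancherel's theorem and $R_j\le C\tau_j$, for $z$ near $z_0$,
\[
\|(\Delta_z+E_j)\widehat V_j(z,\cdot)\|_Y\le C\tau_j\|\widehat V_j(z,\cdot)\|_Y,\qquad
\|\Delta_z\widehat V_j(z,\cdot)\|_Y\le C\tau_j^2\|\widehat V_j(z,\cdot)\|_Y.
\]
Replace $\psi$ by $\psi-|z-z_0|^4$. Let $\chi\in C_c^\infty(B_{\rho/2})$ equal $1$ on $B_{\rho/3}$, the balls being centred at $z_0$. Apply Theorem \ref{carl}(ii) to $\chi\widehat V_j(\cdot,\eta)$ and integrate in $\eta$. The first bound above produces a term that is absorbed, since $\tau_j^2\ll\tau_j^3$. The second gives Caccioppoli's inequality at scale $1/\tau_j$, which controls the commutator. We obtain
\[
\|e^{\tau_j\psi}V_j\|_{B_{\rho/4}\times Y}\le C\|e^{\tau_j\psi}V_j\|_{(B_\rho\setminus B_{\rho/4})\times Y}.
\]
This contradicts (P2). Hence $u=0$. \qed

\section{Open problems and perspectives}\label{s8}

\begin{itemize}
\item \emph{General Lipschitz domains.} Theorem \ref{main}(c) does not cover them. The Carleman estimate holds for every Lipschitz graph, but we use \eqref{chart} to find an inward weight and to run the induction. We do not know whether the result extends, for all $\mu<\mu_*(\Omega)$, to the locally star-shaped domains of \cite{AEWZ}.
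\item \emph{The critical case in the plane.} Both lemmas of Section \ref{s5} use $N\ge3$. We do not know whether Theorem \ref{counter} has a planar analogue.
\item \emph{Explicit constants.} Our argument uses compactness and gives no explicit dependence of $C$ on $\Omega$ and $\mu$. It also does not allow time-dependent coefficients, which would require a parabolic version of Theorem \ref{liou}.
\end{itemize}

\appendix
\section{Proof of the propositions of Section \ref{s2}}

\begin{proof}[Proof of Proposition \ref{hardy}]
In case (c), choose $\mu'\in(\mu,\mu_*)$. Then $q_\Omega[u]\ge(\mu'-\mu)\int|u|^2\delta^{-2}-C\|u\|^2$, which implies \eqref{H}.

In case (b), $\Omega$ coincides near each boundary point with a translate of its tangent cone. By scaling and \eqref{ims}, $q_\Omega$ is bounded from below if and only if $q_\Gamma\ge0$ for every tangent cone $\Gamma$. This condition is closed in $\mu$, so it holds at $\mu_*$.

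For the remaining assertions it suffices to estimate the form with $\mu=1/4$, which we denote by $q$. In a convex set, $\Delta\delta\le0$ in distributions. Take $\beta=(1-\ell_r^{-1})/(2\delta)$, a non-negative function of $\delta$ that vanishes for $\delta\ge r$. Expanding $\int|\nabla u-u\beta\nabla\delta|^2\ge0$ gives
\begin{equation}\label{cvx}
\int|\nabla u|^2\ge\int(-\beta'-\beta^2)|u|^2=\frac14\int_{\{\delta<r\}}(1+\ell_r^{-2})\frac{|u|^2}{\delta^2}.
\end{equation}
Hence $q[u]+\frac1{2r^2}\|u\|^2\ge\frac14\int|u|^2(\delta\ell_r)^{-2}$ for all $r>0$.

Now let $g=g_1+g_3$, and let $\varpi$ be a concave modulus of continuity of $\nabla g_3$ in finitely many charts. Consider a ball of radius $O(\rho)$ centred on the boundary, and move the affine part of $g_3$ at its centre into $g_1$. The map $(\bar x,x_N)\mapsto(\bar x,x_N-g_3(\bar x))$ sends $\Omega$ locally onto a convex set. It preserves volume, and changes $|\nabla u|$, $\delta$ and $\ell_r$ by factors $1+O(\varpi(\rho))$. Using \eqref{ims} at scale $\rho$, we get, for $u$ supported in $\{\delta<\rho\}$,
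\begin{equation}\label{loc}
q[u]+\frac1{2r^2}\|u\|^2\ge\int\Big(\frac1{4\ell_r^2}-C\varpi(\rho)-C\frac{\delta^2}{\rho^2}\Big)\frac{|u|^2}{\delta^2}.
\end{equation}
Fixing $\rho$ small and cutting off shows that every $\mu<1/4$ gives a form bounded from below. Thus $\mu_*=1/4$.

Finally, let $\varpi(\rho)=C\rho^\gamma$ and $r\le1$, and let $u$ be supported in $\{\delta<\delta_0\}$. Use the partition
\[
\chi_i=\chi\big(\eps\log\log(1/\delta)-i\big),\qquad \chi\in C_c^\infty(-1,1),\qquad\sum_{i\in\mathbb Z}\chi(\cdot-i)^2=1.
\]
Each $\chi_i$ is supported in a set $\{\rho_i^A<\delta<\rho_i^2\}$, where $A=2e^{2/\eps}$. Apply \eqref{loc} to $\chi_iu$ with $\rho=\rho_i$, and sum by \eqref{ims}. The total error in the bracket is at most
\[
C\big(\delta^{\gamma/A}+\delta+\eps^2|\log\delta|^{-2}\big).
\]
Since $\ell_r\le1+|\log\delta|$, this is at most $\frac18\ell_r^{-2}$ if first $\eps$ and then $\delta_0$ are small. A last cut-off at distance $\delta_0$ costs $C\|u\|^2$, which is at most $\frac1{2r^2}\|u\|^2$ for small $r$. This proves \eqref{H}.
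\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
By \eqref{cacc} and \eqref{H}, the functions $u_j/(\delta\ell_1)$ are bounded in $L^2_{\rm loc}$. On each ball, the mass of $u_j$ in $\{\delta<\eps\}$ is therefore $O(\eps^2\log^2\eps)$. Interior compactness gives a strong limit $u$ with $Pu=\lambda u$. By Fatou's lemma, $u/(\delta\ell_1)\in L^2_{\rm loc}$. Also $q_D$ is bounded from below, by passage to the limit in \eqref{H}.

To see that $u$ is admissible, put $\eta_i=\min\{1,(2-\ell_1/i)^+\}$. This function vanishes near $\partial D$, and $|\nabla\eta_i|\le2/(\delta\ell_1)$. Identity \eqref{cacc}, with the cut-off $\zeta\eta_i$ compactly supported in $D$, shows that $\zeta\eta_iu$ is bounded in $\cH(D)$. It converges to $\zeta u$ in $L^2$, so $\zeta u\in\cH(D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Inequality \eqref{H} passes from $\Omega$ to $\Omega\times\RR$. A dilation by $s$ replaces $r_0$ by $sr_0$, so blow-ups satisfy \eqref{H} for all $r>0$. In cases (a) and (c), Proposition \ref{stab} therefore applies.

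Consider case (b). For a tangent cone $\Gamma$ of $D$, let $Y(\Gamma)$ be the largest subspace under which it is invariant. Near a point $p\in\partial\Gamma\setminus Y(\Gamma)$, the cone $\Gamma$ coincides with another tangent cone $\Gamma_p$, and $Y(\Gamma_p)\supset Y(\Gamma)+\RR p$.

Along a subsequence, $D_j$ coincides on each fixed ball, for large $j$, with $\Gamma-b_j$, for one tangent cone $\Gamma$ and some $b_j\perp Y(\Gamma)$. If $|b_j|\to\infty$ and $b_j/|b_j|\to p$, we may replace $\Gamma$ by $\Gamma_p$. After finitely many replacements, $b_j$ is bounded. In particular, every blow-up is a translate of a tangent cone, and the same argument covers both cases of the proposition. After translation, the functions $\zeta u_j$ are bounded in $\cH(\Gamma)$ by \eqref{cacc}. It remains to prove that $u\mapsto\zeta u$ is compact from $\cH(\Gamma)$ to $L^2$.

We use descending induction on $\dim Y(\Gamma)$. Put $k=n-\dim Y(\Gamma)$, take polar coordinates $(\varrho,\theta)$ in $Y(\Gamma)^\perp$, and set $w=\varrho^{(k-2)/2}u$. For test functions $u$,
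\[
q_\Gamma[u]=\int\big(|\partial_\varrho w|^2+|\nabla_yw|^2\big)\varrho\,d\varrho\,d\theta\,dy+\int\mathfrak a[w(\varrho,\cdot,y)]\,\frac{d\varrho}\varrho\,dy,
\]
where $\mathfrak a$ is a quadratic form in the angular variable. Testing $q_\Gamma\ge0$ on functions that vary slowly in $\log\varrho$ and $y$ shows that $\mathfrak a\ge0$. For $\eps<1/2$, the one-dimensional inequality
\[
\int_0^\eps|w|^2\varrho\,d\varrho\le C\eps^2|\log\eps|\int_0^\infty(|w'|^2+|w|^2)\varrho\,d\varrho
\]
then shows that bounded subsets of $\cH(\Gamma)$ have uniformly small mass near $Y(\Gamma)$. Away from $Y(\Gamma)$, use a finite partition of unity. Rellich's theorem applies to the interior pieces, and the induction hypothesis for the cones $\Gamma_p$ applies to the boundary pieces. When $k=1$ there are no boundary pieces.
\end{proof}

\end{document}
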